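\documentclass[12pt]{article}

\usepackage{amsthm, amssymb, amsmath, enumerate}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\fd}{fd}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{lema}[proposition]{Lemma}

\title{Higher topological complexity of configuration spaces of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be any closed aspherical manifold of dimension $d\geq2$, and let $s\geq d$. We prove that the space of $n$ ordered or unordered points in the complement of a non-empty finite subset of $M$ has $s$-th topological complexity $sn(d-1)$. Without punctures the value is within $d$ of $s(n(d-1)+1)$, and we find it exactly for several large classes of manifolds. This carries the known results for aspherical surfaces to all dimensions.
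\end{abstract}

\tableofcontents

\section{Introduction}

For a space $Z$, let $\Conf(Z,n)\subseteq Z^n$ be the space of $n$-tuples of pairwise different points. Any subgroup $H$ of the symmetric group $\mathfrak{S}_n$ acts freely on it. The quotient $\Conf(Z,n)/H$ describes $n$ robots that must avoid each other in the workspace $Z$. The robots are labelled if $H$ is trivial, and indistinguishable if $H=\mathfrak{S}_n$.

\medskip
For $s\geq2$, the $s$-th topological complexity $\TC_s(Z)$ is the reduced sectional category of the fibration $e_s\colon P(Z)\to Z^s$ that evaluates a path at $s$ equally spaced times, including both ends. Thus $\TC_s(Z)+1$ is the number of continuous rules needed to plan a motion through $s$ prescribed states. The invariant is due to Farber~\cite{Fa} for $s=2$ and to Rudyak~\cite{Ru} in general; see~\cite{BGRT} for its basic properties.

\medskip
Among manifolds, the two well-understood families of workspaces are Euclidean spaces \cite{FG,GGr} and surfaces. For the orientable surface $\Sigma_g$, Cohen and Farber~\cite{CF} (for $s=2$) and Gonz\'alez and Guti\'errez~\cite{GG} (for all $s$) showed that $\TC_s(\Conf(\Sigma_g,n))$ is $s(n+1)-2$ if $g=1$, and $s(n+1)$ if $g\geq2$. For unordered points and $s=2$, Bianchi and Recio-Mitter~\cite{BR} settled almost all punctured surfaces, and left three possible values for closed aspherical surfaces. These proofs use explicit information about cohomology rings or braid groups. We know of no published computation for two or more points on a closed aspherical manifold of dimension at least three.

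\medskip
Throughout, $M$ is a closed connected manifold of dimension $d\geq2$, $Q_r\subset M$ is a set of $r\geq0$ points (the obstacles), $n\geq1$, and $H\leq\mathfrak{S}_n$. Our main result makes no assumption on the fundamental group.

\begin{theo}\label{main}
If $M$ is aspherical and $s\geq d$, then
$$
\TC_s\bigl(\Conf(M-Q_r,n)/H\bigr)=sn(d-1)\qquad\mbox{for all }r\geq1,
$$
and
$$
s\bigl(n(d-1)+1\bigr)-d\;\leq\;\TC_s\bigl(\Conf(M,n)/H\bigr)\;\leq\; s\bigl(n(d-1)+1\bigr).
$$
\end{theo}

The range $s\geq d$ cannot be enlarged, and both ends of the last interval are attained in every dimension (Section~\ref{secsharp}). For $d=2$, the two ends are the two values found in~\cite{CF,GG}.

\medskip
Theorem~\ref{main} is part of a statement that covers all $s\geq2$ and many non-aspherical manifolds. Write $x_+=\max\{x,0\}$ and
$$
X=\Conf(M-Q_r,n),\qquad
N=\begin{cases}n(d-1),&\mbox{if }r\geq1;\\ n(d-1)+1,&\mbox{if }r=0.\end{cases}
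$$

\begin{theo}\label{general}
Assume that $M$ and the integer $c$ satisfy one of the following conditions:
\begin{enumerate}[(A)]
\item $M$ is aspherical and $c=d$.
\item $M$ is orientable, and there are a group $G$ of rational homological dimension at most $c$, a map $f\colon M\to K(G,1)$, and a class $\omega\in H^d(G;\mathbb{Q})$ with $\omega^2=0$ and $f^*\omega\neq0$.
\end{enumerate}
Then $\cat(X/H)=N$ and, for every $s\geq2$,
$$
sN-e\leq\TC_s(X/H)\leq sN,\qquad\mbox{where}\quad
e=\begin{cases}n(c-s)_+,&\mbox{if }r\geq1;\\ c+(n-1)(c-s)_+,&\mbox{if }r=0.\end{cases}
$$
\end{theo}

Condition (B) holds with $c=d$ whenever $M$ has a map of non-zero degree to a closed orientable aspherical manifold. Since classes of odd degree square to zero, it also holds for every odd-dimensional rationally essential manifold whose fundamental group has rational homological dimension at most $c$.

\medskip
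For labelled robots and no obstacles, the remaining ambiguity can often be removed. Let $M$ be aspherical. The elements of $\pi_1(M)$ with finitely many conjugates form a torsion-free subgroup, which is abelian by~\cite{Ne}. Let $\rho$ be its rank. We say that $M$ has \emph{centralizer length at most $\kappa$}, where $\kappa\geq0$, if $j\leq\kappa$ for every chain $Z_0\subsetneq\cdots\subsetneq Z_j$ of infinite-index centralizers of subsets of $\pi_1(M)$.

\begin{theo}\label{closed}
Let $N=n(d-1)+1$.
\begin{enumerate}[(i)]
\item If $M$ is aspherical of centralizer length at most $\kappa$, and $s\geq\max\{d,\kappa+2\}$, then $\TC_s(\Conf(M,n))\geq sN-\rho$. Equality holds if $\rho=0$, or if a $\rho$-dimensional torus acts smoothly and freely on $M$.
\item If $M$ is aspherical and $\pi_1(M)$ is hyperbolic relative to a finite (possibly empty) collection of proper subgroups, then $\TC_s(\Conf(M,n))=sN$ for all $s\geq2$.
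\item If $M$ is a connected sum of any two closed aspherical manifolds, then $\TC_s(\Conf(M,n))=sN$ for all $s\geq d$.
\end{enumerate}
\end{theo}

In a linear group, centralizers are cut out by linear equations, so their chains have bounded length. Item~(i) therefore gives the exact value, for all $n$ and all $s$ beyond a bound depending only on $M$, in two classical cases. For locally symmetric spaces of non-compact type, $\rho=0$ by Borel density. For nilmanifolds, $\rho$ is the rank of the center of $\pi_1(M)$, and the central torus acts freely. Items~(i) and~(ii) also contain the theorem of~\cite{GG} in positive genus.

\medskip
Our lower bounds come from powers of a twisted zero divisor: the canonical class of Costa and Farber~\cite{CoF}, in the generality of~\cite{BCE,EFMO}. Evaluating these powers on a fundamental class is the approach of Cohen and Vandembroucq~\cite{CV}. That their non-vanishing is controlled by centralizers is due to Farber and Mescher~\cite{FM}. For a single robot, Theorem~\ref{closed}(ii) is known for hyperbolic groups~\cite{Dr,HL} and, when $s=2$, for toral relatively hyperbolic groups~\cite{Li}, and we use malnormality much as those papers do.

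\medskip
The new point is that collision avoidance removes the need to understand centralizers. Under Poincar\'e duality, a robot that has something to avoid contributes one augmentation ideal to the coefficients at each of the $s$ stages. Each such factor lowers homological dimension by one. After $d$ stages no obstruction is left for that robot, whatever the group.

\section{Upper bounds}\label{secupper}

For a connected manifold $B$, let $\cd(B)$ be the largest degree in which $B$ has non-zero cohomology with some local coefficients. If $p$ is a fibration over $B$ with non-empty fiber, and $m\geq2$, then
\begin{equation}\label{schwarz}
\cd(B)\leq m\quad\Longrightarrow\quad\secat(p)\leq m.
\end{equation}
Indeed, by~\cite{Sc} it suffices to find a section of the $(m+1)$-fold fiberwise join of $p$. Its fiber is $(m-1)$-connected, so all obstructions lie in degrees above $m$.

\medskip\noindent{\bf The general bound.}
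By~\cite{FN}, $X$ is the total space of a tower of fibrations with fibers $M-Q_{r+i}$, for $0\leq i<n$. A punctured copy of $M$ is homotopy equivalent to a compact $d$-manifold with non-empty boundary, so it has $\cd\leq d-1$. The Serre spectral sequence gives $\cd(X^s)\leq sN$ for $s\geq1$.

Let $q\colon X^s\to(X/H)^s$ be the finite covering. Any local system $A$ on the base is a quotient of $q_*q^*A$, and cohomology in degree $\cd((X/H)^s)$ is right exact. Hence $\cd((X/H)^s)\leq sN$, and~(\ref{schwarz}) yields
\begin{equation}\label{upper}
\TC_s(X/H)\leq sN\qquad\mbox{and}\qquad\cat(X/H)\leq N.
\end{equation}
(If $N=1$, the second inequality holds because $X$ is a punctured surface.)

\medskip\noindent{\bf Free torus actions.}
The following is a variant of a bound of Grant~\cite{Gr}. Let $r=0$, and let a torus $\mathbb{T}$ of dimension $\rho$ act smoothly and freely on $M$. Then $X^s\to B=X^s/\mathbb{T}$ is a principal bundle, and $e_s$ is the pullback of the fibration $P(X)/\mathbb{T}\to B$. For $m=\cd(B)$ and any local system $A$ on $B$, the Serre spectral sequence gives $H^{m+\rho}(X^s;A)\cong H^m(B;A)$. So $m\leq sN-\rho$ and, by~(\ref{schwarz}),
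\begin{equation}\label{uppertorus}
\TC_s(\Conf(M,n))\leq sN-\rho.
\end{equation}

\section{Zero divisors via Poincar\'e duality}\label{seczd}

Fix a field $\F$ over which $M$ is oriented, and a map $f\colon M\to Y$, where $Y$ is a simplicial complex of type $K(G,1)$. In case (A) we take $\F=\F_2$ and let $f$ be a homotopy equivalence. In case (B) we take $\F=\mathbb{Q}$. If $r\geq1$, we deform $f$ so that it sends $Q_r$ to a vertex $y_0$. Modules are $\F$-linear, and tensor products are over $\F$ with the diagonal action. For a non-empty set $S$, we write $I(S)$ for the kernel of the augmentation $\F[S]\to\F$. The diagonal subgroup of an $s$-th power $K^s$ is denoted by $\Delta K$.

\medskip
Consider the groups $W=G^n\rtimes H$ and $\Gamma=(G^n)^s$. Note that $\Gamma$ is normal in $W^s$. Regard
$$
T=W^s/\Delta W
$$
as a $\Gamma$-set, and put $J=I(T)$. For each $\Gamma$-module $A$ there is an exact sequence
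\begin{equation}\label{ses}
0\to J\otimes A\to\F[T]\otimes A\to A\to0.
\end{equation}
Let $v\in H^1(\Gamma;J)$ be the class of this extension for $A=\F$. On any pair of spaces mapping to $Y^{ns}=K(\Gamma,1)$, cap product with $v$ is, up to sign, the connecting morphism in homology for~(\ref{ses}).

\medskip
The \emph{collision locus} $R\subseteq Y^n$ consists of the tuples having two equal coordinates or, if $r\geq1$, having a coordinate equal to $y_0$. Let
$$
\zeta\in H_{nd}(Y^n,R;\F)\qquad\mbox{and}\qquad z=\zeta^{\times s}\in H_{snd}\bigl((Y^n,R)^s;\F\bigr)
$$
be the images of the fundamental classes of $M^n$ and $M^{ns}$.

\begin{proposition}\label{dual}
If $v^k\cap z\neq0$ in $H_{snd-k}((Y^n,R)^s;J^{\otimes k})$, then $\TC_s(X/H)\geq k$.
\end{proposition}

\begin{proof}
Let $\widetilde X\to X$ be the pullback under $f^n$ of the universal covering of $Y^n$. Then $\widetilde X\to X/H$ is a principal $W$-covering. Lifting paths shows that the fibration $e_s$ of $X/H$ factors through the covering $\widetilde X^s/\Delta W\to(X/H)^s$. The pullback of this covering to $X^s$ is the one associated with the $\Gamma$-set $T$.

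Suppose that $\TC_s(X/H)<k$. Then $X^s$ is a union of $k$ open sets over which the latter covering has sections. A section over $U$ lifts $1\in H^0(U;\F)$ to $H^0(U;\F[T])$, so $v$ vanishes on $U$. Therefore $v^k$ vanishes on $X^s$.

Write $(Y^n,R)^s=(Y^{ns},R')$, and let $B\subseteq M^{ns}$ be the preimage of $R'$. Since $M^{ns}-B\subseteq X^s$, the class $v^k$ on $M^{ns}$ comes from the pair $(M^{ns},M^{ns}-B)$. By excision, $v^k\cap[M^{ns}]$ comes from the homology of any open neighborhood of $B$. Choose the preimage of an open neighborhood of $R'$ that deformation retracts onto $R'$. Naturality of the cap product then gives $v^k\cap z=0$.
\end{proof}

\begin{lema}\label{nonzero}
Under either (A) or (B), the classes $\zeta$ and $z$ are non-zero.
\end{lema}

\begin{proof}
By the K\"unneth formula it suffices to treat $\zeta$. If $\zeta$ vanishes, then it already vanishes for some finite subcomplex $Y'\subseteq Y$ containing $f(M)$.

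There is a map $u\colon Y'\to S^d$ such that $uf$ has non-zero degree in $\F$. In case (A), compose a homotopy inverse of $f$ with the map that collapses the complement of a ball in $M$. In case (B), recall that the rationalized sphere $S^d_{\mathbb{Q}}$ is $K(\mathbb{Q},d)$ for odd $d$, and is the fiber of the cup square $K(\mathbb{Q},d)\to K(\mathbb{Q},2d)$ for even $d$. So $\omega$ is induced by a map to $S^d_{\mathbb{Q}}$. This space is a telescope of self-maps of $S^d$, and the finite complex $Y'$ lands in a finite stage, which provides $u$.

The map $u^n$ respects collision loci, and sends $\zeta$ to $\deg(uf)^n$ times the fundamental class of $(S^d)^n$. This class is non-zero relative to the collision locus of $(S^d)^n$, because that locus has dimension less than $nd$. We have reached a contradiction.
\end{proof}

It remains to show that $z$ survives many multiplications by $v$. We do so in two steps:
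\begin{itemize}
\item[S1.] We express the twisted homology of $(Y^n,R)^s$ as the homology of $\Gamma$ with coefficients in an explicit module $L$.
\item[S2.] We show that $L$ is flat, or nearly so, over the stabilizers of the points of $T$.
\end{itemize}

\section{A module attached to the collision locus}\label{secmodule}

Let $E$ be the universal cover of $Y$. Let $E_0\subset E$ be the fiber over $y_0$ if $r\geq1$, and let $E_0$ be empty if $r=0$. For $1\leq i\leq n$, consider the $G^n$-set
$$
S_i=E_0\;\sqcup\;\bigl(G\times\{1,\ldots,i-1\}\bigr),
$$
on which $(g_1,\ldots,g_n)$ acts by $x\mapsto g_ix$ and $(g,j)\mapsto(g_i\,g\,g_j^{-1},j)$. It lists the lifts of the objects that the $i$-th robot has to avoid. Two features of this action will matter:
\begin{equation}\label{triangular}
\mbox{the $i$-th factor of $G^n$ acts freely on $S_i$, and the later factors act trivially.}
\end{equation}
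The set $S_i$ is empty only when $r=0$ and $i=1$. Put $D_i=\F$ in that case, and $D_i=I(S_i)$ in all other cases.

\begin{lema}\label{module}
Let $R_n\subseteq E^n$ be the preimage of $R$. Then $H_*(E^n,R_n;\F)$ is concentrated in degree $nd-N$, where it is isomorphic as a $G^n$-module to
$$
D=D_1\otimes\cdots\otimes D_n.
$$
The action of $G^n$ on $D$ extends to an action of $W$.
\end{lema}

\begin{proof}
An ordering of the vertices of $Y$ gives product triangulations of the powers of $E$ in which all the subspaces below are subcomplexes. We argue by induction on $n$. If $r\geq1$, we start at $n=0$, where the pair is $(\mathrm{point},\varnothing)$. If $r=0$, we start at $n=1$, where it is $(E,\varnothing)$. In both cases the homology is $\F$ in degree zero.

For the inductive step, note that $S_n\neq\varnothing$. Each element of $S_n$ defines a map $E^{n-1}\to E$. A point $x\in E_0$ gives the constant map at $x$, and $(g,j)$ gives $(x_1,\ldots,x_{n-1})\mapsto gx_j$. The space $R_n$ is the union of $R_{n-1}\times E$ and the graphs of these maps. Since $G$ acts freely on $E$, two different graphs meet only over $R_{n-1}$. Excision and the contractibility of $E$ give $G^n$-isomorphisms
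\begin{align*}
H_*(R_n,R_{n-1}\times E)&\cong H_*(E^{n-1},R_{n-1})\otimes\F[S_n],\\
H_*(E^n,R_{n-1}\times E)&\cong H_*(E^{n-1},R_{n-1}).
\end{align*}
Both are induced by projection to $E^{n-1}$, so the map from the first group to the second is the augmentation of $\F[S_n]$. It is onto, and the exact sequence of the triple yields
$$
H_q(E^n,R_n)\cong H_{q-1}(E^{n-1},R_{n-1})\otimes I(S_n).
$$
The homology thus lies in degree $n$ if $r\geq1$, and in degree $n-1$ if $r=0$. In either case this degree is $nd-N$. The last assertion holds because $W$ acts on the pair $(E^n,R_n)$.
\end{proof}

For surfaces, this tensor decomposition is the analogue of the Bieri--Eckmann formula~\cite{BE} for the dualizing module of an iterated extension.

\medskip
Let $L$ be the $s$-fold external tensor power of $D$. It is a module over $W^s$, and in particular over $\Gamma$. The chain complex of $(E^n,R_n)^s$ is a non-negatively graded complex of free $\Gamma$-modules whose only homology is $L$. So it is chain homotopy equivalent to a shifted free resolution of $L$, and
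\begin{equation}\label{identification}
H_{snd-k}\bigl((Y^n,R)^s;A\bigr)\cong H_{sN-k}(\Gamma;L\otimes A)
\end{equation}
for all $k$ and all $\Gamma$-modules $A$. These isomorphisms commute, up to sign, with connecting morphisms. From now on we regard $z$ as an element of $H_{sN}(\Gamma;L)$. This completes step S1.

\medskip
For step S2 we need some bookkeeping. All complexes are non-negatively graded, and modules are complexes concentrated in degree zero. For a complex $B$ of modules over a group $\Lambda$, define the flat dimension
$$
\fd_\Lambda(B)=\sup\bigl\{q\;\colon\,H_q(\Lambda;B\otimes A)\neq0\mbox{ for some $\Lambda$-module }A\bigr\}.
$$
See~\cite[Chapter~VII]{Br} for homology with coefficients in a complex. This number is invariant under quasi-isomorphisms, and does not increase when $B$ is tensored with a module. The homological dimension of $\Lambda$ over $\F$ is $\hd(\Lambda)=\fd_\Lambda(\F)$.

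\begin{lema}\label{rules}
Let $B$ be a complex of $\Lambda$-modules, and let $\Lambda'\leq\Lambda$.
\begin{enumerate}[(i)]
\item $\fd_{\Lambda'}(B)=\fd_\Lambda(B\otimes\F[\Lambda/\Lambda'])\leq\fd_\Lambda(B)$. In particular, $\fd_{\Lambda'}(B)$ depends only on the conjugacy class of $\Lambda'$.
\item $\fd_\Lambda(B)\leq\sup\{p+\fd_\Lambda(B_p)\;\colon\,B_p\neq0\}$.
\item If $\Lambda'$ is normal and $B''$ is a complex of $\Lambda/\Lambda'$-modules, then
$$\fd_\Lambda(B''\otimes B)\leq\fd_{\Lambda/\Lambda'}(B'')+\fd_{\Lambda'}(B).$$
\item If $B$ is a module and $\Lambda$ acts freely on $S\neq\varnothing$, then $\fd_\Lambda(I(S)\otimes B)\leq(\fd_\Lambda(B)-1)_+$.
\end{enumerate}
\end{lema}

\begin{proof}
Item (i) follows from Shapiro's lemma, since every $\Lambda'$-module is a summand of the restriction of the module it induces. Item (ii) follows by filtering $B$ by degree.

For (iii), take a $\Lambda$-module $A$ and a free $\Lambda$-resolution $P$ of $\F$. The complex $V=(P\otimes B\otimes A)_{\Lambda'}$ of $\Lambda/\Lambda'$-modules has no homology above degree $\fd_{\Lambda'}(B)$, and
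$$
H_*(\Lambda;B''\otimes B\otimes A)\cong H_*(\Lambda/\Lambda';B''\otimes V).
$$
The spectral sequence with terms $H_p(\Lambda/\Lambda';B''\otimes H_q(V))$ gives the bound.

For (iv), the module $\F[S]\otimes B\otimes A$ is free. Hence $H_q(\Lambda;I(S)\otimes B\otimes A)\cong H_{q+1}(\Lambda;B\otimes A)$ for $q\geq1$.
\end{proof}

We now group the coordinates by robot rather than by stage. Write
$$
\Gamma=\Gamma_1\times\cdots\times\Gamma_n\qquad\mbox{and}\qquad L=L_1\otimes\cdots\otimes L_n,
$$
where $\Gamma_i=G^s$ consists of the $s$ coordinates of the $i$-th robot, and $L_i$ is the $s$-fold external tensor power of $D_i$.

\begin{corollary}\label{peel}
If $B_i$ is a complex of $\Gamma_i$-modules for $1\leq i\leq n$, then
\begin{equation}\label{sum}
\fd_\Gamma(L\otimes B_1\otimes\cdots\otimes B_n)\leq\sum_{i=1}^n\fd_{\Gamma_i}(L_i\otimes B_i).
\end{equation}
If $S_i\neq\varnothing$ and $K\leq G$, then the subgroups $\Delta K$ and $K^s$ of $\Gamma_i$ satisfy
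\begin{equation}\label{drop}
\fd_{\Delta K}(L_i)\leq(\hd(K)-s)_+\qquad\mbox{and}\qquad\fd_{K^s}(L_i)\leq s\,(\hd(K)-1)_+.
\end{equation}
\end{corollary}

\begin{proof}
By~(\ref{triangular}), $\Gamma_n$ acts trivially on $L_i\otimes B_i$ for $i<n$. So~(\ref{sum}) follows from Lemma~\ref{rules}(iii) by induction on $n$. Also by~(\ref{triangular}), the restriction of $L_i$ to $\Delta K$ is $I(S_i)^{\otimes s}$, with $K$ acting freely on $S_i$. Applying Lemma~\ref{rules}(iv) $s$ times gives the first inequality in~(\ref{drop}). For the second, apply (iv) once in each factor of $K^s$, and then apply (iii).
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{secproof}

For a non-empty set $S$, let $C(S)$ be the standard resolution of $\F$. Thus $C_p(S)=\F[S^{p+1}]$, and the differential is the alternating sum of the deletions of one entry. We identify $H_*(\Gamma;L)$ with $H_*(\Gamma;L\otimes C(T))$. The following criterion will be used again in Section~\ref{secclosed}.

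\begin{proposition}\label{criterion}
Let $\varphi\colon C(T)\to C'$ be a map of complexes of $\Gamma$-modules, and let $e\geq0$. Assume that
\begin{enumerate}[(a)]
\item $\varphi_*(z)\neq0$ in $H_{sN}(\Gamma;L\otimes C')$, and
\item $\fd_\Gamma(L\otimes C'_p)\leq e$ for every $p$.
\end{enumerate}
Then $\TC_s(X/H)\geq sN-e$.
\end{proposition}

\begin{proof}
Put $k=sN-e$, which we may assume positive. The modules $V_p=\F[T]\otimes J^{\otimes p}$ form a subcomplex $V$ of $C(T)$. It is the resolution of $\F$ obtained by splicing the sequences~(\ref{ses}) for $A=J^{\otimes p}$. Let $V_{<k}$ be its part in degrees less than $k$. The only homology of $V/V_{<k}$ is $J^{\otimes k}$, in degree $k$. Up to sign, the map
$$
H_{sN}(\Gamma;L)=H_{sN}(\Gamma;L\otimes V)\longrightarrow H_{sN}(\Gamma;L\otimes V/V_{<k})=H_{sN-k}(\Gamma;L\otimes J^{\otimes k})
$$
is the composite of $k$ connecting morphisms. Under~(\ref{identification}), it therefore sends $z$ to $\pm v^k\cap z$.

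If $v^k\cap z=0$, then $z$ comes from $H_{sN}(\Gamma;L\otimes V_{<k})$, so $\varphi_*(z)$ comes from $H_{sN}(\Gamma;L\otimes C'_{<k})$. This last group vanishes, because (b) and Lemma~\ref{rules}(ii) give
$$
\fd_\Gamma(L\otimes C'_{<k})\leq k-1+e<sN.
$$
This contradicts (a). Hence $v^k\cap z\neq0$, and Proposition~\ref{dual} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
The upper bounds are given by~(\ref{upper}). For the lower bound on $\TC_s$, apply Proposition~\ref{criterion} to the identity of $C(T)$. Condition (a) is Lemma~\ref{nonzero}. Each $C_p(T)$ is the tensor product of $\F[T]$ with a module. So, by Lemma~\ref{rules}(i), condition (b) holds provided that $\fd_\Lambda(L)\leq e$ for the stabilizer $\Lambda\leq\Gamma$ of every point of $T$.

Since $\Gamma$ is normal in $W^s$, each such $\Lambda$ is conjugate in $W^s$ to
$$
\Gamma\cap\Delta W=\Delta G\times\cdots\times\Delta G\;\leq\;\Gamma_1\times\cdots\times\Gamma_n.
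$$
As $L$ is a $W^s$-module, it is enough to consider this one subgroup. Taking $B_i=\F[\Gamma_i/\Delta G]$ in~(\ref{sum}), we get
$$
\fd_\Lambda(L)\leq\sum_{i=1}^n\fd_{\Delta G}(L_i).
$$
By~(\ref{drop}), each summand with $S_i\neq\varnothing$ is at most $(c-s)_+$. If $r=0$, the remaining summand is $\hd(G)\leq c$. The total is at most the number $e$ of Theorem~\ref{general}, as required.

For $s\geq c$ we now have $sN-c\leq\TC_s(X/H)\leq\cat((X/H)^s)\leq s\cat(X/H)$. Taking $s>c$ shows that $\cat(X/H)\geq N$. This proves Theorem~\ref{general}. Theorem~\ref{main} is case (A) with $s\geq d$.
\end{proof}

\section{The case $r=0$}\label{secclosed}

In this section we prove Theorem~\ref{closed}, so $r=0$ and $H$ is trivial. We take $\F=\F_2$. In items (i) and (ii), $f$ is a homotopy equivalence. In item (iii), where $M=M_1\#M_2$, we let $f$ be the pinch map to a simplicial model $Y=Y_1\vee Y_2$ of $M_1\vee M_2$. In all three cases $G$ is torsion-free and $\hd(G)\leq d$. In the first two cases,
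\begin{equation}\label{strebel}
\hd(K)\leq d-1\quad\mbox{for every subgroup $K\leq G$ of infinite index,}
\end{equation}
because $K$ is the fundamental group of a non-compact aspherical $d$-manifold. Put $m_1=sd$, and $m_i=s(d-1)$ for $i\geq2$. Since $L_1=\F$, the second inequality in~(\ref{drop}) gives
\begin{equation}\label{budget}
\fd_{\Gamma_i}(L_i)\leq m_i\quad\mbox{for all $i$,}\qquad\mbox{while}\quad m_1+\cdots+m_n=sN.
\end{equation}

We have $T=\Omega^n$, where $\Omega=G^s/\Delta G$. Write $C=C(\Omega)$. The Alexander--Whitney map $C(T)\to C^{\otimes n}$ is a $\Gamma$-equivariant map of resolutions of $\F$, with $\Gamma_i$ acting on the $i$-th factor. We will apply Proposition~\ref{criterion} to quotients of $C^{\otimes n}$ in which the simplices with large stabilizers have been removed.

\medskip
Let $\cP$ be a $G^s$-invariant family of non-empty subsets of $\Omega$ which contains the intersection of any two members that meet. Let $C^\cP\subseteq C$ be spanned by the tuples whose entries lie in a common member of $\cP$, and put $\bar C=C/C^\cP$.

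\begin{lema}\label{poset}
The complex $C^\cP$ is connected to the chain complex of the order complex of $\cP$ by equivariant quasi-isomorphisms that preserve augmentations. Consequently, for any $G^s$-module $B$,
$$
\fd_{G^s}(B\otimes C^\cP)\leq\sup\bigl\{j+\fd_\Lambda(B)\bigr\},
$$
where the supremum runs over the chains $U_0\subsetneq\cdots\subsetneq U_j$ in $\cP$, and $\Lambda$ is the stabilizer of the chain.
\end{lema}

\begin{proof}
Consider the double complex spanned by the pairs $(\sigma,\,U_0\subsetneq\cdots\subsetneq U_j)$, where $\sigma$ is a tuple of elements of $U_0$. For a fixed chain, these tuples span the resolution $C(U_0)$ of $\F$. For a fixed $\sigma$ in $C^\cP$, the members containing $\sigma$ form a downward directed, hence contractible, poset. So both projections from the total complex are quasi-isomorphisms. The estimate follows from Lemma~\ref{rules}(i) and (ii).
\end{proof}

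We identify $\Omega$ with $G^{s-1}$ by means of the representatives $(1,g_2,\ldots,g_s)$, and denote by $o$ the point $(1,\ldots,1)$. The subgroup $1\times G^{s-1}$ acts by left translations, and the stabilizer $\Delta G$ of $o$ acts by simultaneous conjugation. Two observations follow.
\begin{itemize}
\item The fixed set of $\Delta K$ is $Z(K)^{s-1}$, where $Z(K)$ is the centralizer of $K$ in $G$.
\item For $P\leq G$, a translate $\gamma P^{s-1}$ contains $o$ only if $\gamma\in\Delta G\cdot(1\times P^{s-1})$. In that case it equals $(gPg^{-1})^{s-1}$ for some $g\in G$.
\end{itemize}

\begin{proof}[Proof of item (i) of Theorem~\ref{closed}]
Let $\cP$ consist of the translates of the sets $Z^{s-1}$, where $Z$ is a centralizer of infinite index. The members containing $o$ are exactly these sets $Z^{s-1}$. So $\cP$ has the intersection property above, and its chains satisfy $j\leq\kappa$.

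The stabilizer of $Z^{s-1}$ projects to the first factor of $G^s$ with kernel $1\times Z^{s-1}$. By~(\ref{strebel}), its homological dimension is at most $d+(s-1)(d-1)$. Since $s\geq\kappa+2$, Lemma~\ref{poset} gives
$$
\fd_{\Gamma_1}(C^\cP)\leq\kappa+d+(s-1)(d-1)\leq m_1-1.
$$
Hence $H_{sN}(\Gamma;L\otimes C^\cP\otimes C^{\otimes(n-1)})=0$, by~(\ref{sum}) and~(\ref{budget}). The class $z$ is non-zero by Lemma~\ref{nonzero}, so condition (a) of Proposition~\ref{criterion} holds for
$$
C'=\bar C\otimes C^{\otimes(n-1)}.
$$

Now let $\sigma$ be a tuple that lies in no member of $\cP$. After a translation it contains $o$, so its stabilizer is $\Delta K$ for some $K\leq G$, and $\sigma$ lies in $Z(K)^{s-1}$. Thus $Z(K)$ has finite index, and every element of $K$ has finitely many conjugates. So $K$ is torsion-free abelian of rank at most $\rho$, and $\fd_{\Gamma_1}(\bar C_p)\leq\rho$ for all $p$. For $i\geq2$ we have $\fd_{\Gamma_i}(L_i\otimes C_p)\leq0$, by~(\ref{drop}) and the assumption $s\geq d$. In view of~(\ref{sum}), condition (b) holds with $e=\rho$. This proves the lower bound. The equalities follow from~(\ref{upper}) and~(\ref{uppertorus}).
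\end{proof}

In items (ii) and (iii), $G$ is torsion-free, non-cyclic, and hyperbolic relative to proper subgroups. In (iii) these are the two free factors $G_1=\pi_1(M_1)$ and $G_2=\pi_1(M_2)$. Let $\mathcal{M}$ consist of the conjugates of the non-trivial peripheral subgroups, together with the maximal cyclic subgroups contained in none of these conjugates. We use the following standard facts (see~\cite{Os}): every non-trivial element of $G$ lies in exactly one member of $\mathcal{M}$, and each member is its own normalizer.

It follows that the centralizer of a non-trivial element of $P\in\mathcal{M}$ is contained in $P$. Also, $P$ has infinite index, as it meets one of its conjugates trivially.

\medskip
For the rest of the section, let $\cP$ consist of the one-point subsets of $\Omega$ and the translates of the sets $P^{s-1}$, for $P\in\mathcal{M}$. Two different members share at most one point. So $\cP$ has the intersection property, and its order complex is a graph. The group $P^s$ acts transitively on $P^{s-1}$, and $P$ is self-normalizing. Therefore, up to conjugacy,
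\begin{equation}\label{stabilizers}
\mbox{the vertex stabilizers are $\Delta G$ and the $P^s$, and the edge stabilizers are the $\Delta P$.}
\end{equation}
A tuple that contains $o$ and has non-trivial stabilizer lies in $Z(h)^{s-1}$ for some $h\neq1$, hence in a member of $\cP$. Thus $\bar C$ is a complex of free $G^s$-modules.

\begin{proof}[Proof of item (ii) of Theorem~\ref{closed}]
Take $C'=\bar C^{\otimes n}$. It consists of free $\Gamma$-modules, so condition (b) of Proposition~\ref{criterion} holds with $e=0$. By Lemma~\ref{poset}, together with~(\ref{drop}), (\ref{strebel}) and~(\ref{stabilizers}),
\begin{align*}
\fd_{\Gamma_1}(L_1\otimes C^\cP)&\leq\max\{d,\;s(d-1)\},\\
\fd_{\Gamma_i}(L_i\otimes C^\cP)&\leq\max\{(d-s)_+,\;s(d-2),\;1+(d-1-s)_+\}\qquad(i\geq2).
\end{align*}
As $s,d\geq2$, this shows that $\fd_{\Gamma_i}(L_i\otimes C^\cP)\leq m_i-1$ for all $i$. With~(\ref{budget}), we also get $\fd_{\Gamma_i}(L_i\otimes\bar C)\leq m_i$.

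Now pass from $C^{\otimes n}$ to $C'$ one factor at a time. In degree $sN$, the kernel of the $i$-th step is the image of
$$
H_{sN}\bigl(\Gamma;L\otimes\bar C^{\otimes(i-1)}\otimes C^\cP\otimes C^{\otimes(n-i)}\bigr),
$$
which vanishes by~(\ref{sum}). Since $z\neq0$, condition (a) holds. The result follows from Proposition~\ref{criterion} and~(\ref{upper}).
\end{proof}

\begin{proof}[Proof of item (iii) of Theorem~\ref{closed}]
Take $C'=\bar C\otimes C^{\otimes(n-1)}$. Since $\bar C$ is free and $s\geq d$, condition (b) of Proposition~\ref{criterion} holds with $e=0$, by~(\ref{sum}) and~(\ref{drop}).

Suppose that (a) fails. Then $z$ comes from $H_{sN}(\Gamma;L\otimes C^\cP)$, where $\Gamma$ acts on $C^\cP$ through $\Gamma_1$. For $\Lambda\leq\Gamma_1$, put $\widehat\Lambda=\Lambda\times\Gamma_2\times\cdots\times\Gamma_n$. By~(\ref{sum}) and~(\ref{budget}),
\begin{equation}\label{hat}
\fd_{\widehat\Lambda}(L)\leq sN-\bigl(sd-\hd(\Lambda)\bigr).
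\end{equation}
This is at most $sN-2$ if $\Lambda\leq\Delta G$, or if $\Lambda=P^s$ with $P$ cyclic. By Lemma~\ref{poset} and~(\ref{stabilizers}), $z$ is therefore a sum of classes coming from $H_{sN}(\widehat\Lambda;L)$ for $\Lambda=G_1^s$ and $\Lambda=G_2^s$.

Project $Y$ onto $Y_1$ at the first stage, and onto $Y_2$ at the other $s-1$ stages. This respects collision loci. It induces compatible maps $\Gamma\to\Gamma'$ and $L\to L'$, where $\Gamma'=(G_1\times G_2^{s-1})^n$ and $L'$ is the external tensor product of the modules given by Lemma~\ref{module} for $Y_1,Y_2,\ldots,Y_2$. The image $z'\in H_{sN}(\Gamma';L')$ of $z$ is a cross product of the classes $\zeta$ of $M_1$ and $M_2$. So $z'\neq0$, by Lemma~\ref{nonzero}.

On the other hand, the images of $G_1^s$ and $G_2^s$ in $G_1\times G_2^{s-1}$ have homological dimension at most $(s-1)d$. The proof of~(\ref{hat}) does not require the groups at the different stages to agree, so the same estimate holds for $\Gamma'$ and $L'$. Each of the two summands of $z$ thus maps to $H_{sN}(\Gamma';L')$ through a vanishing group, and $z'=0$. This contradiction proves (a), and the result follows from Proposition~\ref{criterion} and~(\ref{upper}).
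\end{proof}

\section{Sharpness of the bounds}\label{secsharp}

The once-punctured $d$-torus is homotopy equivalent to the $(d-1)$-skeleton of the torus. By a theorem of Gonz\'alez, Guti\'errez and Yuzvinsky~\cite{GGY}, its $s$-th topological complexity is $\min\{s(d-1),(s-1)d\}$. This is exactly the lower bound of Theorem~\ref{general} for $n=r=1$. In particular, the first formula of Theorem~\ref{main} fails in this example for every $s$ with $2\leq s<d$.

\medskip
For $r=0$, trivial $H$, $s\geq d$ and any $n$, the $d$-torus attains the lower end of the interval in Theorem~\ref{main}. This is Theorem~\ref{closed}(i) with $\kappa=0$ and $\rho=d$. Closed hyperbolic $d$-manifolds attain the upper end, by Theorem~\ref{closed}(ii). So no shorter interval is valid for all aspherical $d$-manifolds. Outside the cases of Theorem~\ref{closed}, we do not determine which value in the interval occurs.

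\medskip
Finally, twisted coefficients are indispensable here. If $M$ is an aspherical integral homology sphere, then $M-Q_1$ is acyclic. Its zero-divisors cup-length, the lower bound used in~\cite{CF,GG}, is then zero over every field, whereas $\TC_s(M-Q_1)=s(d-1)$ for $s\geq d$.

\end{document}
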